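\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{q}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\Kn}{\operatorname{Kn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vel}{\operatorname{vel}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\xb}{x_{\bullet}}
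\newcommand{\Xb}{X_{\bullet}}
\newcommand{\wD}{\widetilde{D}}

\begin{document}
\title{Compact complex surfaces of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The knots in an oriented conformal $3$-manifold $(M,[g])$ form an infinite-dimensional almost complex manifold. We classify its compact complex submanifolds of dimension greater than one. They exist only when $(M,[g])$ is the round $S^3$ or the round $\RP^3$. In $S^3$ they consist of round circles, and they are exactly the smooth surfaces without real points in a $3$-dimensional quadric. In $\RP^3$ the only one is the surface of oriented lines. This answers a question of D\'eev and Rogov, who proved roundness for real flow-like families. If immersed curves are allowed, the manifolds that occur are, up to diffeomorphism, exactly the spherical space forms, and the conformal structure need not be flat.

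MSC classes: 53C28, 32L25, 53C18.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Complex submanifolds of the space of knots}

Let $(M,[g])$ be a connected oriented conformal $3$-manifold without boundary, and let $\Kn(M)$ be the space of oriented embedded circles in $M$. A tangent vector to $\Kn(M)$ is a normal field along a knot. Turning such fields through a right angle defines an almost complex structure on $\Kn(M)$, which Brylinski \cite{Br} proved to be formally integrable. Lempert \cite{Lem} related it to the CR twistor space of LeBrun \cite{LeB}. Its prototype is Hitchin's complex structure on the space of geodesics of a space form \cite{Hi1}.

D\'eev and Rogov \cite{DR} began the study of the finite-dimensional complex submanifolds $X\subset\Kn(M)$, which they call \emph{holomorphic families of knots}. Compact curves of knots are plentiful: the fibres of the unit circle bundle of any Hermitian line bundle on a compact Riemann surface form one. The known compact surfaces all come from round circles. Consider the quadric
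\[
Q=\{v_0^2=v_1^2+v_2^2+v_3^2+v_4^2\}\subset\CP^4 .
\]
Its real locus is $S^3$, and the complement $U=Q\setminus S^3$ parametrises the oriented circles in $S^3$. Every smooth compact surface in $U$ is therefore a holomorphic family of knots. The great circles correspond to $Q_0=Q\cap\{v_0=0\}\simeq\CP^1\times\CP^1$.

A family is \emph{flow-like} if each tangent ray of $M$ is the velocity of exactly one of its knots. It is \emph{real} if it is invariant under reversing the orientation of knots. The main results of \cite{DR} on compact families are as follows. From Section~5.2 onwards, that paper assumes families to be real analytic.

\begin{thrm}[D\'eev--Rogov, \cite{DR}]\label{DR thrm}
A compact holomorphic family of knots $X$ has $\dim_\CC X\le2$. If it is flow-like, then $X\simeq\CP^1\times\CP^1$ and $M$ is diffeomorphic to a cyclic quotient of $S^3$. If it is flow-like and real, then $(M,[g])$ is the round $S^3$ or $\RP^3$, and $X$ consists of the geodesics of a round metric.
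\end{thrm}

They close by asking \cite[Question~1]{DR} whether the mere existence of a compact surface of knots forces $(M,[g])$ to be the round $S^3$ or $\RP^3$, and whether there are such surfaces besides the hypersurface sections of $Q$.

\subsection{Main results}

We answer both parts of this question. Throughout, metrics and families are only assumed to be $C^\infty$, bases of families are connected, and $M$ is not assumed to be compact.

\begin{mainthm}[Theorem \ref{classification}]\label{main classification}
Let $X$ be a compact holomorphic family of knots in $(M,[g])$ with $\dim_\CC X\ge2$. Then, up to a conformal diffeomorphism, one of the following holds:
\begin{itemize}
\item[(a)] $(M,[g])$ is the round $S^3$, all the knots are round circles, and $X=Q\cap V_d\subset U$ is a smooth section of $Q$ by a hypersurface $V_d\subset\CP^4$ of some degree $d\ge1$;
\item[(b)] $(M,[g])$ is the round $\RP^3$, and $X\simeq Q_0$ is the family of all oriented projective lines.
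\end{itemize}
Conversely, all of these are holomorphic families of knots.
\end{mainthm}

Every degree $d$ occurs. In particular, we obtain the list of all flow-like families. The lens spaces other than $S^3$ and $\RP^3$, which Theorem~\ref{DR thrm} leaves open, are not on it.

\begin{mainthm}[Corollary \ref{flowlike}]\label{main flowlike}
Up to conformal diffeomorphisms, the flow-like compact surfaces of knots are the family of lines in $\RP^3$ and the pairwise inequivalent families of circles $Q\cap\{v_0=i\tau v_1\}$, $\tau\in[0,\infty)$, in $S^3$.
\end{mainthm}

It is natural to ask how much of this survives for immersed closed curves, which we call \emph{loops}. According to \cite[Remark~1]{DR}, no holomorphic family containing genuinely singular knots was known. We show that a topological version of Theorem~\ref{main classification} remains true, while its conformal part fails. A family is called \emph{effective} if its map to the space of loops is an immersion at one point at least; see Definition~\ref{df family}.

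\begin{mainthm}[Theorem \ref{topology}, Propositions \ref{lens} and \ref{berger}]\label{main loops}
\leavevmode
\begin{itemize}
\item[(i)] A compact effective holomorphic family of loops has dimension at most $2$. An oriented $3$-manifold carries one of dimension $2$, for some conformal structure, if and only if it is diffeomorphic to a spherical space form.
\item[(ii)] Let $p\ge5$ be a prime and $q\not\equiv0,\pm1 \pmod p$. The space of singular knots in the round lens space $L(p,q)$ contains a smooth compact complex surface.
\item[(iii)] Infinitely many Berger spheres, none of them conformally flat, carry a compact effective holomorphic family of loops of dimension $2$ whose general member is embedded.
\end{itemize}
\end{mainthm}

The proof of Theorem~\ref{main classification} runs as follows. For a general point $m\in M$, the knots through $m$ form a smooth curve $D_m\subset X$. Holomorphicity says that the equation of $D_m$ has null differential with respect to $m$. Differentiating this condition, we show first that nearby curves $D_m$ are linearly equivalent, and then that their equations satisfy an overdetermined linear system on $M$. The system is a connection on a bundle of rank $5$, orthogonal up to a scalar twist, and $X$ supplies at least four independent parallel sections. Such a connection is flat. It follows that $[g]$ is conformally flat and that the knots are circles.

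\begin{rmk}
Pinned loci, the velocity map and the form $\omega$ used below are taken from \cite{DR}. Reading a conformal structure off a $3$-parameter family of curves on a surface is the idea of Hitchin's minitwistor correspondence \cite{Hi2}. There the curves are rational, whereas ours can have arbitrarily large genus. Second derivatives of the equations of a moving hypersurface were used by Merkulov and Pedersen \cite{MP} to construct projective structures. Our connection turns out to be the conformal tractor connection \cite{BEG}. The contrast between Theorems~\ref{main classification} and~\ref{main loops} resembles the one between smooth and nodal minitwistor lines in the work of Honda and Nakata \cite{HN}.
\end{rmk}

\subsection{Organisation of the paper}
Section~\ref{families-section} sets up families of loops and proves a maximum principle for them, which replaces the assumption of analyticity. Section~\ref{examples-section} contains the examples, including parts (ii) and (iii) of Theorem~\ref{main loops}. In Section~\ref{geometry-section} we study pinned loci and prove part (i). Section~\ref{linear-section} is the core of the paper: it derives the linear system and solves it. Theorems~\ref{main classification} and~\ref{main flowlike} are deduced in Section~\ref{classification-section}.

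\section{Families of loops}\label{families-section}

\subsection{Holomorphic families of loops}

Fix a metric $g\in[g]$. Let $X$ be a connected complex manifold and $\pi\colon\Xb\to X$ an oriented circle bundle with fibres $F_x$. Let $\ev\colon\Xb\to M$ be a smooth map such that each $\gamma_x:=\ev|_{F_x}$ is an immersion. For $\xb\in F_x$, the normal plane
\[
N_{\xb}=T_{\ev(\xb)}M/\R\dot\gamma_x
\]
is oriented and has a conformal structure, so it is a complex line. The differential of $\ev$ induces a real linear map $\delta_{\xb}\colon T_xX\to N_{\xb}$. For $v\in T_xX$ we write $\delta_x(v)$ for the normal field $\xb\mapsto\delta_{\xb}(v)$ along $\gamma_x$.

\begin{df}\label{df family}
The quadruple $\X=(\Xb,X,\pi,\ev)$ is a \emph{holomorphic family of loops} if all the maps $\delta_{\xb}$ are complex linear. Its dimension is $\dim_\CC X$. The family is
\begin{itemize}
\item \emph{compact} if $X$ is compact;
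\item \emph{effective} if $\delta_x$ is injective for at least one $x\in X$;
\item \emph{simple} if every $\gamma_x$ is an embedding.
\end{itemize}
A \emph{holomorphic family of knots} is a simple family in which every $\delta_x$ is injective and the oriented knots $\gamma_x$ are pairwise distinct.
\end{df}

The last notion is that of \cite[Section~2]{DR}. Families of loops can be pulled back along arbitrary holomorphic maps. Since $N_{\xb}$ is a complex line, $\xb$ is a critical point of $\ev$ if and only if $\delta_{\xb}=0$.

\subsection{Null covectors and the velocity map}

Let $\mathbf SM$ be the bundle of tangent rays of $M$, with fibres $S_m$. The \emph{velocity map} $\vel\colon\Xb\to\mathbf SM$ sends a point of a loop to the ray spanned by $\dot\gamma_x$ there.

Extend $g$ complex bilinearly. A non-zero covector $\ell\in T^*_mM\otimes\CC$ is \emph{null}, that is, $g(\ell,\ell)=0$, exactly when it is a multiple of $e^1+ie^2$ for some positive orthonormal frame $(e_1,e_2,e_3)$. The correspondence $e_3\leftrightarrow[e^1+ie^2]$ identifies $S_m$ with the conic of null covectors in $\mathbf P(T^*_mM\otimes\CC)$. We give $S_m$ the complex structure of this conic. Thus $[\ell]=\vel(\xb)$ if and only if $\ell$ kills $\dot\gamma_x$ and is complex linear on $N_{\xb}$. This gives the following test.

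\begin{lemma}\label{criterion}
Let $\Xb\to X$ be a circle bundle and let $\ev\colon\Xb\to M$ be immersive on the fibres. Suppose that at each $\xb$ we are given a non-zero null covector $\ell$, continuous in $\xb$ up to scale, such that $\ell(\dot\gamma_x)=0$ and $\ell\circ\delta_{\xb}$ is complex linear. Orient the fibres so that $\vel=[\ell]$. Then the family is holomorphic.
\end{lemma}
\begin{proof}
With this orientation, $\ell\colon N_{\xb}\to\CC$ is a complex linear isomorphism.
\end{proof}

\subsection{A maximum principle}

Let $(w,t)\in\R^2\times\R$ be a positively oriented chart on $M$. Near a point of $\Xb$ at which $dt(\dot\gamma_x)>0$, we may use $(\pi,t\circ\ev)$ as coordinates on $\Xb$. Then
\[
\ev(x,t)=(w(x,t),t).
\]
We call these \emph{graph coordinates}.

\begin{lemma}\label{maximum}
Fix $t$, and suppose that $w(\cdot,t)$ is defined on a connected open set $B\subseteq X$. If it is constant on a non-empty open subset of $B$, or if $|w(\cdot,t)|$ attains its maximum in $B$, then it is constant on $B$.
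\end{lemma}
\begin{proof}
The plane $\R^2$ projects isomorphically onto the normal plane, and this identifies $\delta_{(x,t)}$ with the differential of $w(\cdot,t)$ at $x$. Hence this differential is complex linear with respect to a positively oriented complex structure on $\R^2$ that depends continuously on $x$. The restriction of $w(\cdot,t)$ to a holomorphic disc therefore satisfies $\|dw\|^2\le K\det dw$ with $K$ locally bounded. In other words, it is locally quasiregular. By the Sto\"ilow factorisation theorem \cite[Section~5.5]{AIM}, such a map is either constant, or open with discrete fibres.

Let $x_0$ be a point of maximum, or a point near which $w(\cdot,t)$ is constant. Apply the dichotomy to the complex lines through $x_0$ in any coordinate ball of $B$ containing $x_0$. We find that $w(\cdot,t)$ is constant on that ball. So the set of points near which $w(\cdot,t)$ is constant is non-empty, open and closed.
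\end{proof}

\begin{prop}\label{rigidity}
Let $\X$ be a compact holomorphic family of loops. If $\pi$ has a smooth section $e$ such that $\vel\circ e\colon X\to\mathbf SM$ is constant, then $\delta_x=0$ for all $x$.
\end{prop}
\begin{proof}
Let $c_x\colon\R\to M$ be the arc length parametrisation of $\gamma_x$ starting from $e(x)$. The set $T$ of those $r\in\R$ for which $\dot c_x(r)\in TM$ does not depend on $x$ is closed and contains $0$.

Let $r\in T$. Choose a chart $(w,t)$ centred at the common point $c_x(r)$, with $dt(\dot c_x(r))>0$. By compactness there is an $\varepsilon>0$ such that, for all $x\in X$, the arc of $c_x$ around $r$ is a graph $w(x,t)$ over $|t|<\varepsilon$. For each $t$ the function $|w(\cdot,t)|$ attains its maximum on $X$. By Lemma~\ref{maximum} all these arcs coincide, so $r$ is an interior point of $T$. Hence $T=\R$, and $c_x$ does not depend on $x$.
\end{proof}

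\section{Examples}\label{examples-section}

\subsection{Circles in $S^3$ and lines in $\RP^3$}\label{circles subsec}

We recall the family of all circles from \cite[Section~3.1]{DR}. Write $v=(v_0,\vec v)\in\CC\times\CC^4$, and let $b(v,v)=\vec v\cdot\vec v-v_0^2$ be the equation of $Q$. A point $m\in S^3\subset\R^4$ is identified with $[1:m]\in Q$. If $[v]\in U$, the real and imaginary parts of $v$ span a positive definite plane in $\R^{4,1}$. Hence
\[
C_v=\{m\in S^3\mid f(m,v)=0\},\qquad f(m,v)=\vec v\cdot m-v_0,
\]
is a round circle. Each circle arises from exactly two points, $[v]$ and $[\bar v]$.

Along $C_v$, the gradient of $f(\cdot,v)$ on $S^3$ equals $\vec v-v_0m$. It is null, and it is non-zero because $[v]$ is not real. Differentiating $f=0$ shows that Lemma~\ref{criterion} applies to the dual covector. We obtain a holomorphic family $\mathcal U$ over $U$ which contains each oriented circle once. A tangent vector $\dot v$ killed by $\delta$ satisfies $f(m,\dot v)=0$ on $C_v$, so $\dot v\in\CC v+\CC\bar v$. As $b(\dot v,v)=0$, this forces $\dot v\in\CC v$. Thus $\mathcal U$ is a holomorphic family of knots. The construction is equivariant under orientation-preserving M\"obius transformations.

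Restricting $\mathcal U$ gives a family of knots over any smooth surface $Q\cap V_d\subset U$. Such surfaces exist for all $d$, since a general small perturbation of $v_0^d$ defines one. The antipodal map preserves every oriented great circle, so the family over $Q_0$ descends to the holomorphic family of oriented lines in $\RP^3$.

\begin{lemma}\label{two points}
Let $S\subset U$ be a compact complex surface, possibly singular. Any two points of $S^3$ lie on a circle belonging to $S$.
\end{lemma}
\begin{proof}
Passing through a point is a linear condition on $v$, and two hyperplanes in $\CP^4$ have a common point with any projective surface.
\end{proof}

\subsection{Singular knots in lens spaces}

Following \cite{Br}, by a \emph{singular knot} we mean a loop with finitely many multiple points, at which the branches have finite order of contact. Let $p\ge5$ be a prime, $q\not\equiv0,\pm1\pmod p$, and $\zeta=e^{2\pi i/p}$. Let $\Gamma\simeq\Z/p$ act on $S^3\subset\CC^2$ through $\operatorname{diag}(\zeta,\zeta^q)$, so that $S^3/\Gamma=L(p,q)$.

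\begin{prop}\label{lens}
The round $L(p,q)$ carries a compact holomorphic family of loops of dimension $2$ whose members are pairwise distinct singular knots, and for which every $\delta_x$ is injective. Every point of $L(p,q)$ is a multiple point of some member.
\end{prop}
\begin{proof}
Put $y_{1,2}=v_1\pm iv_2$ and $y_{3,4}=v_3\pm iv_4$. In the coordinates $v_0,y_1,\dots,y_4$ the group $\Gamma$ acts diagonally, with weights $0,\pm1,\pm q$. These are distinct modulo $p$, so a non-trivial element fixes only the five coordinate points of $\CP^4$. For general small $\varepsilon_j\ne0$, the surface
\[
S=Q\cap\Big\{v_0^p+\sum\varepsilon_jy_j^p=0\Big\}
\]
is smooth by Bertini's theorem and lies in $U$. It is $\Gamma$-invariant and misses the coordinate points. Hence $\Gamma$ acts freely on $S$, and $\mathcal U|_S$ descends to a holomorphic family over $S/\Gamma$ of pairwise distinct loops in $L(p,q)$, with all $\delta_x$ injective.

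If $A\in\Gamma$ preserves a circle $C$ of $S$ as a set, then $A^2$ fixes a point of $S$, whence $A=1$. So for $A\ne1$ the circles $C$ and $AC$ are distinct. They meet in at most two points, with finite order of contact, and the image of $C$ is a singular knot. The last claim is Lemma~\ref{two points} applied to $m$ and $Am$.
\end{proof}

\subsection{Torus knots in Berger spheres}

Let $p>q\ge1$ be coprime integers. On $M=\SU(2)$ define a real $1$-form $\kappa$, a complex $1$-form $\chi$ and a right-invariant Berger metric by
\[
du\,u^{-1}=\begin{pmatrix}i\kappa&-\bar\chi\\ \chi&-i\kappa\end{pmatrix},\qquad
g_{p,q}=c\,\kappa^2+|\chi|^2,\qquad c=\frac{(p+q)^2}{4pq}>1.
\]

We shall use Kuiper's theorem \cite{Ku}: a closed simply connected conformally flat $3$-manifold is conformally diffeomorphic to the round sphere. Recall also that a compact group of M\"obius transformations fixes a point of hyperbolic $4$-space, and so preserves a round metric. If $g_{p,q}$ were conformally flat, its class would thus contain a right-invariant round metric, necessarily a constant multiple of $g_{p,q}$. But $g_{p,q}$ has the distinct sectional curvatures $c$ and $4-3c$. So it is not conformally flat.

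\begin{prop}\label{berger}
The manifold $(\SU(2),[g_{p,q}])$ carries an effective holomorphic family of loops over the Hirzebruch surface $\mathbf F_{p-q}$. Outside two disjoint curves in the base, the loops are embedded $(p,q)$-torus knots.
\end{prop}
\begin{proof}
Present $X=\mathbf F_{p-q}$ as the quotient of $(\CC^2\setminus0)\times(\CC^2\setminus0)$ by the action
\[
(\lambda,\mu)\cdot(x_1,x_2;y_1,y_2)=(\mu x_1,\mu x_2;\lambda\mu^qy_1,\lambda\mu^py_2),\qquad \lambda,\mu\in\CC^\times.
\]
Put $\xi=(x_1^{pq},x_2^{pq})$, $\eta=(y_1^p,y_2^q)$ and $\Lambda=\operatorname{diag}(p,q)$. Then $\mu$ multiplies both $\xi$ and $\eta$ by $\mu^{pq}$, while $\lambda$ fixes $\xi$ and sends $\eta$ to $(\lambda^p\eta_1,\lambda^q\eta_2)$. Let $\Xb$ be the quotient of the hypersurface $\{|\xi|=|\eta|\}$ by the action of $\mu$. Since $|\eta|$ increases from $0$ to $\infty$ with $|\lambda|$, this is a principal circle bundle over $X$. Let $\ev$ send a point to the unique $u\in\SU(2)$ with $u\xi=\eta$.

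For a tangent vector to $\Xb$, the matrix $B=\dot uu^{-1}$ satisfies $B\eta=\dot\eta-u\dot\xi$. Along a fibre of $\pi$ this reads $B\eta=i\Lambda\eta\neq0$. So $\ev$ is immersive on the fibres, and $\dot\gamma$ is killed by the non-zero covector
\[
\ell(B)=\det(B\eta,\Lambda\eta),\qquad\text{that is,}\qquad
\ell=i(p+q)\eta_1\eta_2\,\kappa-p\eta_1^2\,\chi-q\eta_2^2\,\bar\chi .
\]
Its square in the metric $g_{p,q}$ is $\big(4pq-(p+q)^2/c\big)\eta_1^2\eta_2^2=0$. Further,
\[
\ell\circ\delta=\det(\dot\eta-u\dot\xi,\Lambda\eta).
\]
The right-hand side is complex linear in $(\dot x,\dot y)$ and vanishes along the orbit of $(\CC^\times)^2$, so it is a complex linear form on the tangent space of $X$. By Lemma~\ref{criterion} the family is holomorphic.

All pairs $(u,\eta)$ occur, and $[\ell]$ runs through the whole conic as $\eta$ varies. Hence $\vel\colon\Xb\to\mathbf SM$ is a surjective map of $5$-manifolds. By Sard's theorem, $d\vel$ is invertible at some point $\xb\in F_x$. If $\delta_x(v)=0$, then in graph coordinates $\partial_vw=\partial_v\partial_tw=0$. So $d\vel(v,0)=0$ and $v=0$. Thus the family is effective.

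Finally, the diffeomorphism $u\mapsto u\xi$ takes a loop to the curve $(e^{ipt}\eta_1,e^{iqt}\eta_2)$, which is embedded if $y_1y_2\ne0$.
\end{proof}

\begin{rmk}
The remaining loops cover a Hopf circle $p$ or $q$ times. All the loops are great circles dragged along by a Hopf flow, that is, geodesics of one of Katok's Finsler metrics \cite{Zi}. The construction was suggested by the relation of these metrics to conformally flat spacetimes \cite{GHWW}, and by the Einstein--Weyl structures on Berger spheres \cite{JT}.
\end{rmk}

\section{Geometry of compact families}\label{geometry-section}

In this section $\X$ is a compact effective holomorphic family of loops of dimension $n\ge2$. Let $M^\circ\subseteq M$ be the set of regular values of $\ev$. It is open because $\Xb$ is compact, and dense by Sard's theorem.

\subsection{Pinned loci and their equations}

The \emph{pinned loci} of a point $m$ are $\wD_m=\ev^{-1}(m)$ and $D_m=\pi(\wD_m)$. For a function $f(m,x)$ on an open subset of $M\times X$, the symbols $df$ and $\nabla f$ always refer to differentiation in $m$. The differential in $x$ is written $\partial_Xf$. We call $f$ \emph{admissible} if it is smooth, and holomorphic in $x$.

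The map $(\ev,\pi)\colon\Xb\to M\times X$ is an immersion of real codimension $2$. A \emph{local equation} at $\xb$ is an admissible function whose zero set is the image of a small neighbourhood of $\xb$, and which has $\partial_Xf\ne0$ on this set.

\begin{prop}\label{pinned}
Let $m\in M^\circ$.
\begin{itemize}
\item[(i)] $\wD_m$ is a compact complex manifold of dimension $n-1$, and $\pi\colon\wD_m\to X$ is a holomorphic immersion.
\item[(ii)] There is a local equation $f$ at every $\xb\in\wD_m$. Any admissible function vanishing on $\{f=0\}$ is the product of $f$ and an admissible function.
\item[(iii)] On $\{f=0\}$ the covector $df$ is non-zero and null, and $[df]=\vel$. In particular, $\vel\colon\wD_m\to S_m$ is holomorphic.
\end{itemize}
\end{prop}
\begin{proof}
\textit{(i)}. The map $d\pi$ takes $T_{\xb}\wD_m=\ker d\ev$ isomorphically onto $\ker\delta_{\xb}$, which is a complex hyperplane in $T_xX$. A smooth submanifold of $X$ with complex tangent spaces is a complex submanifold.

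\textit{(ii)}. Choose holomorphic coordinates $(z',z_n)$ on $X$ such that $z'=(z_1,\dots,z_{n-1})$ are coordinates on $\wD_m$ near $\xb$. Then $(\ev,z')$ are coordinates on $\Xb$. So the image of a neighbourhood of $\xb$ is a smooth graph $z_n=h(m,z')$, and $h$ is holomorphic in $z'$ by (i). Take $f=z_n-h$. An admissible function $F$ vanishing on the graph satisfies
\[
F=f\cdot\int_0^1\frac{\partial F}{\partial z_n}(m,z',h+rf)\,dr .
\]
In particular, any other local equation is $f$ times a nowhere vanishing admissible function, and so has the same property.

\textit{(iii)}. Differentiating the identity $f\circ(\ev,\pi)=0$ gives $df(\dot\gamma_x)=0$ and $df\circ\delta_{\xb}=-\partial_Xf$. As $\delta_{\xb}$ is complex linear and surjective, $df$ is a non-zero complex linear form on $N_{\xb}$. So it is null and represents $\vel(\xb)$. It depends holomorphically on $x$ because $f$ does.
\end{proof}

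\subsection{The class of a pinned locus}

Let $\nu$ be the volume form of $g$. As in \cite[Section~5.1]{DR}, integration over the fibres gives a closed $2$-form $\omega=\pi_*\ev^*\nu$ on $X$:
\[
\omega(v,v')=\int_{F_x}\nu\big(\delta_x(v),\delta_x(v'),\dot\gamma_x\big)\,dt .
\]
It has type $(1,1)$, and $\omega(v,iv)=\int|\delta_x(v)|^2|\dot\gamma_x|\,dt$. So $\omega$ is semipositive, with kernel $\ker\delta_x$. As the family is effective, $\int_X\omega^n>0$. Hence $\omega$ is not exact, and neither is $\nu$. It follows that $M$ is compact. We rescale $g$ so that $\int_M\nu=1$.

\begin{lemma}\label{crofton}
For $m\in M^\circ$ and any closed $(2n-2)$-form $\psi$ on $X$,
\[
\int_{\wD_m}\pi^*\psi=\int_X\psi\wedge\omega .
\]
In particular, $\int_{\wD_m}\pi^*\omega^{n-1}>0$.
\end{lemma}
\begin{proof}
The right-hand side equals $\int_{\Xb}\pi^*\psi\wedge\ev^*\nu$, and the regular fibre $\wD_m$ is Poincar\'e dual to $\ev^*[\nu]$. Its orientation as a fibre is the complex one, because $\delta_{\xb}$ is complex linear.
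\end{proof}

\subsection{The dimension and the fundamental group}

\begin{thrm}\label{topology}
Let $\X$ be a compact effective holomorphic family of loops of dimension $n\ge2$. Then:
\begin{itemize}
\item[(i)] $n=2$, and $\vel\colon\wD_m\to S_m$ is surjective for every $m\in M^\circ$;
\item[(ii)] the universal cover $\widetilde M$ of $M$ is compact.
\end{itemize}
\end{thrm}
\begin{proof}
\textit{(i)}. By Lemma~\ref{crofton}, some connected component $C$ of $\wD_m$ has a non-empty open subset $G$ on which $\pi^*\omega$ is positive definite. Let $Y\subseteq C$ be a compact connected complex submanifold on which $\vel$ is constant. The pull-back of $\X$ to $Y$ has a tautological section with constant velocity, so $\pi^*\omega|_Y=0$ by Proposition~\ref{rigidity}. Therefore, if $Y$ meets $G$, it is a point.

In particular, $\vel$ is not constant on $C$. So $\vel|_C$ is open and surjective. By Sard's theorem one of its regular fibres meets $G$. A component of that fibre which meets $G$ has dimension $n-2$ and is a point. Hence $n=2$.

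\textit{(ii)}. Now $C$ is a closed Riemann surface. Parametrise the loops over $C$ proportionally to arc length, starting from the marked point. This gives a smooth map $c\colon C\times[0,1]\to M$ which sends both boundary components to $m$, and
\[
\int_{C\times[0,1]}c^*\nu=\int_C\pi^*\omega>0 .
\]
The map $c$ is homotopic to a constant, so it lifts to $\widetilde M$. The lift is constant on each boundary component. If $\widetilde M$ were not compact, the pull-back of $\nu$ to it would be exact, and the integral would vanish by Stokes' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main loops}]
By Perelman's theorem (see \cite{MT}), a closed $3$-manifold with finite fundamental group is diffeomorphic to a spherical space form. Conversely, composing the evaluation map of the great circles with a covering $S^3\to S^3/\Gamma$ gives a compact effective family of dimension $2$ in any spherical space form. Together with Theorem~\ref{topology}, this proves (i). Parts (ii) and (iii) are Propositions~\ref{lens} and~\ref{berger}.
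\end{proof}

Perelman's theorem is not used in the rest of the paper.

\section{The linear system of pinned curves}\label{linear-section}

From now on $\X$ is a compact, effective and \emph{simple} family of dimension $2$. Simplicity means that $(\ev,\pi)$ embeds $\Xb$ in $M\times X$, with image
\[
\mathcal I=\{(m,x)\mid m\in\gamma_x\}.
\]
So for $m\in M^\circ$ the curve $D_m\simeq\wD_m$ is smooth, and the local equations of Proposition~\ref{pinned} are equations of $\mathcal I$ itself. Away from $\mathcal I$, we count any nowhere vanishing admissible function as a local equation.

\subsection{The Hessian of a local equation}

Indices $a,b,c,d$ refer to $TM$. They are raised with $g$, and repeated indices are summed. We write $\nabla$ for the Levi-Civita connection.

\begin{lemma}\label{hessian}
Let $f$ be a local equation and $m\in M^\circ$. At each point of $D_m$ in the domain of $f$ there are unique $\beta\in T^*_mM\otimes\CC$ and $\rho\in\CC$ such that
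\begin{equation}\label{hessian eq}
\nabla_a\nabla_bf=\beta_a\nabla_bf+\beta_b\nabla_af+\rho\,g_{ab}.
\end{equation}
They depend holomorphically on the point of $D_m$. Replacing $f$ by $uf$, with $u$ admissible and nowhere zero, replaces $\beta$ by $\beta+du/u$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pinned}, $\nabla^bf\,\nabla_bf=2f\varphi$ for an admissible function $\varphi$. Differentiating and restricting to $f=0$, we get
\[
(\nabla_a\nabla_bf)\,\ell^b=\varphi\,\ell_a,\qquad\text{where }\ell=df\neq0.
\]
The complex symmetric tensors $H$ with $H_{ab}\ell^b\in\CC\ell_a$ form a space of dimension $6-2=4$. Since $\ell$ is null, the linear map
\[
(\beta,\rho)\mapsto\beta_a\ell_b+\beta_b\ell_a+\rho\,g_{ab}
\]
takes values in this space. It is injective, because $\beta_a\ell_b+\beta_b\ell_a$ has rank at most $2$ and vanishes only for $\beta=0$. So it is an isomorphism, which proves existence and uniqueness. The linear system \eqref{hessian eq} has holomorphic coefficients on $D_m$, so its solution is holomorphic by Cramer's rule.

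The last claim follows from the identities $d(uf)=u\,df$ and
\[
\nabla_a\nabla_b(uf)=u\nabla_a\nabla_bf+\nabla_au\,\nabla_bf+\nabla_bu\,\nabla_af,
\]
which hold on $\{f=0\}$.
\end{proof}

\subsection{Linear equivalence}

We need two standard facts about a compact complex surface $X$. If it has a divisor $D$ with $D^2>0$, then it is projective \cite[Theorem~IV.6.2]{BHPV}. If in addition $D$ is nef, then $H^1(X,\OO_X(-D))=0$, by the Ramanujam--Kawamata--Viehweg vanishing theorem \cite[Theorem~4.3.1]{Laz}.

\begin{lemma}\label{lefschetz}
For $m\in M^\circ$ the curve $D_m$ is connected, and the restriction map $H^1(X,\OO_X)\to H^1(D_m,\OO_{D_m})$ is injective.
\end{lemma}
\begin{proof}
By Lemma~\ref{crofton}, the class of $D_m$ is $[\omega]$. So $D_m$ is nef and $D_m^2>0$. Hence $H^1(X,\OO_X(-D_m))=0$. Both claims follow from the cohomology sequence of
\[
0\to\OO_X(-D_m)\to\OO_X\to\OO_{D_m}\to0. \qedhere
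\]
\end{proof}

\begin{prop}\label{sections}
Every $m_0\in M^\circ$ has a neighbourhood $O\subseteq M^\circ$ with the following property. There are a holomorphic line bundle $L$ on $X$ and a smooth map $s\colon O\to W:=H^0(X,L)$ such that the divisor of $s(m)$ is $D_m$ for all $m\in O$.
\end{prop}
\begin{proof}
Choose a small ball $O$ around $m_0$, a finite open cover $\{X_j\}$ of $X$, and local equations $f_j$ on $O\times X_j$. The functions $u_{jk}=f_j/f_k$ are admissible and nowhere zero, and $u_{jk}(m,\cdot)$ is a cocycle defining $\OO_X(D_m)$. Let $c_{jk}(m,x)$ be the continuous logarithm of $u_{jk}(m,x)/u_{jk}(m_0,x)$ that vanishes at $m=m_0$. For each $m$ it is an additive holomorphic cocycle. Its class $c(m)\in H^1(X,\OO_X)$ exponentiates to $\OO_X(D_m-D_{m_0})$.

A fixed partition of unity gives a Dolbeault representative of $c(m)$ which is smooth in $(m,x)$. Pairing it with closed $(2,1)$-forms and using Serre duality, we see that $c$ is a smooth map. Its derivative along $\xi\in T_mM$ is the class of the cocycle $du_{jk}(\xi)/u_{jk}$. By Lemma~\ref{hessian}, the restriction of this cocycle to $D_m$ is the coboundary $\beta_j(\xi)-\beta_k(\xi)$, where $\beta_j$ is the covector attached to $f_j$. By Lemma~\ref{lefschetz}, the derivative vanishes. Thus $c\equiv0$, and $\OO_X(D_m)\simeq L:=\OO_X(D_{m_0})$ for all $m\in O$.

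The sections of $L$ that vanish on $D_m$ now form a line $W_m\subset W$, and it remains to see that this line depends smoothly on $m$. The line $W_{m_0}$ is cut out by the independent conditions of vanishing at some $\dim W-1$ points of $D_{m_0}$. Since $\ev$ is a submersion over $O$, these points extend to smoothly varying points of $D_m$. For $m$ near $m_0$ the conditions remain independent. They cut out a smoothly varying line which contains $W_m$, and therefore equals it. After shrinking $O$, let $s$ be a smooth generator.
\end{proof}

\subsection{An overdetermined system}

Let $O$, $L$ and $s$ be as in Proposition~\ref{sections}. They do not depend on the metric, and in what follows $g$ may be any metric on $O$ in the given conformal class.

\begin{prop}\label{system}
There are a complex $1$-form $\beta_a$, a complex $2$-tensor $P_{ab}$, a $W$-valued $1$-form $\theta_a$ and a $W$-valued function $\sigma$, all smooth on $O$, such that
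\begin{equation}\label{system eq}
\begin{aligned}
(\nabla_a-\beta_a)\,s&=\theta_a,\\
(\nabla_a-\beta_a)\,\theta_b&=g_{ab}\,\sigma-P_{ab}\,s,\\
(\nabla_a-\beta_a)\,\sigma&=-P_{ab}\,\theta^b .
\end{aligned}
\end{equation}
At each point of $O$, the vectors $s,\theta_1,\theta_2,\theta_3\in W$ are linearly independent.
\end{prop}
\begin{proof}
In a local holomorphic trivialisation of $L$, the map $s$ becomes a local equation. The transition functions of $L$ do not depend on $m$. Hence the covector $\beta$ of Lemma~\ref{hessian} does not depend on the trivialisation, and is a holomorphic map $D_m\to T_m^*M\otimes\CC$. As $D_m$ is compact and connected, this map is constant. Evaluating it at a smoothly varying point of $D_m$ shows that $\beta$ is a smooth $1$-form on $O$.

Put $\nabla'=\nabla-\beta$ and $\theta_a=\nabla'_as$. Along $D_m$ we have $\theta=ds$, which is null and nowhere zero. So $\theta^b\theta_b\in H^0(X,L^2)$ vanishes on $D_m$, and
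\begin{equation}\label{quadric}
\theta^b\theta_b=2s\sigma
\end{equation}
for a unique $\sigma(m)\in W$. It is smooth in $m$, because multiplication by $s(m)$ is a smooth family of injective linear maps $W\to H^0(X,L^2)$. Applying $\nabla_a-2\beta_a$ to \eqref{quadric} gives
\begin{equation}\label{quadric derivative}
\theta^b\,\nabla'_a\theta_b=\sigma\,\theta_a+s\,\nabla'_a\sigma .
\end{equation}

Along $D_m$, equation \eqref{hessian eq} says that
\[
\nabla'_a\theta_b=\nabla_a\nabla_bs-\beta_a\nabla_bs-\beta_b\nabla_as=\rho\,g_{ab}.
\]
Restricted to $D_m$, equation \eqref{quadric derivative} then becomes $\rho\,\theta_a=\sigma\theta_a$, so $\rho=\sigma$ there. Each component of $\nabla'_a\theta_b-g_{ab}\sigma$ is thus a section of $L$ vanishing on $D_m$, and so a constant multiple of $s(m)$. This defines the smooth tensor $P$ and gives the second equation. Substituting it in \eqref{quadric derivative} and cancelling $s$ gives the third.

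Finally, suppose that $\lambda s+\xi^a\theta_a=0$ at $m$, with $\lambda\in\CC$ and $\xi\in T_mM\otimes\CC$. Then $ds(\xi)=0$ at every point of $D_m$. By Theorem~\ref{topology}(i), every null covector kills $\xi$. Null covectors span $T^*_mM\otimes\CC$, so $\xi=0$, and then $\lambda=0$.
\end{proof}

At this stage $\beta$ is not known to be closed, and $P$ is not known to be real or symmetric.

\begin{prop}\label{flat}
The form $\beta$ is closed, $P$ is the Schouten tensor of $g$, and the Cotton tensor of $g$ vanishes on $O$.
\end{prop}
\begin{proof}
On the rank $5$ bundle $\mathcal T=\CC\oplus(T^*O\otimes\CC)\oplus\CC$ consider the connection
\[
\mathcal D_a(y,\mu_b,r)=\big(\nabla_ay-\mu_a,\ \ \nabla_a\mu_b-g_{ab}r+P_{ab}y,\ \ \nabla_ar+P_{ab}\mu^b\big).
\]
It preserves the non-degenerate quadratic form $\mu^b\mu_b-2yr$. Hence its curvature $\Omega$ takes values in skew-symmetric endomorphisms.

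For $\lambda\in W^*$ put $I_\lambda=(\lambda(s),\lambda(\theta_b),\lambda(\sigma))$. The system \eqref{system eq} says that $\mathcal DI_\lambda=\beta\otimes I_\lambda$. Therefore, for any $\xi,\eta\in T_mM$,
\[
\Omega(\xi,\eta)\,I_\lambda=d\beta(\xi,\eta)\,I_\lambda .
\]
By the last claim of Proposition~\ref{system}, the vectors $I_\lambda(m)$ span a subspace $E\subseteq\mathcal T_m$ of dimension at least $4$. An eigenspace of a skew-symmetric endomorphism with non-zero eigenvalue is isotropic, so here it would have dimension at most $2$. Hence $d\beta(\xi,\eta)=0$. Then $\Omega(\xi,\eta)$ kills $E$ and has rank at most $1$. A skew-symmetric endomorphism has even rank, so $\Omega=0$.

Thus $\mathcal D$ has local parallel sections $(y,\mu,r)$ with any prescribed value at a given point. For such a section, $\nabla_a\nabla_by=g_{ab}r-P_{ab}y$, which shows that $P$ is symmetric. Moreover,
\[
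\nabla_a\nabla_b\mu_c=-g_{bc}P_{ad}\mu^d-P_{bc}\mu_a-(\nabla_aP_{bc})\,y .
\]
Skew-symmetrise in $a,b$, use $(\nabla_a\nabla_b-\nabla_b\nabla_a)\mu_c=R_{abcd}\mu^d$, and compare the coefficients of $\mu$ and $y$. The result is
\[
R_{abcd}=g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc},\qquad
\nabla_aP_{bc}-\nabla_bP_{ac}=0 .
\]
Contracting the first identity gives $\operatorname{Ric}=P+(\operatorname{tr}P)\,g$, so $P$ is the Schouten tensor. The second identity is then the vanishing of the Cotton tensor.
\end{proof}

Recall the Weyl--Schouten theorem: a Riemannian $3$-manifold is conformally flat if and only if its Cotton tensor vanishes. In a conformally flat $3$-manifold, we call a curve \emph{circular} if in conformal Euclidean charts it is locally an arc of a circle or a line. By Liouville's theorem this does not depend on the chart.

\begin{cor}\label{locally circles}
The manifold $(M,[g])$ is conformally flat, and $\gamma_x\cap M^\circ$ is circular for every $x\in X$.
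\end{cor}
\begin{proof}
The Cotton tensor vanishes on the dense set $M^\circ$, hence everywhere. Near a point of $M^\circ$ we may therefore apply Propositions~\ref{system} and~\ref{flat} to a Euclidean metric $\sum dy_a^2$ in the conformal class. Then $P=0$. On a ball we have $\beta=dh$, and multiplying $s$, $\theta$ and $\sigma$ by $e^{-h}$ reduces us to the case $\beta=0$. The system \eqref{system eq} now says that $\sigma$ is constant and $\partial_a\partial_bs=g_{ab}\sigma$. So
\[
s(y)=\tfrac12|y|^2\sigma+\sum_{a=1}^3 y_as_a+s_0,\qquad \sigma,s_0,\dots,s_3\in W .
\]
Evaluate this at $x\in X$, using a basis of $L_x$. We get a complex polynomial in $y$ whose zero set in the chart is $\gamma_x$. Along $\gamma_x$ its differential is non-zero and null, so the differentials of its real and imaginary parts are independent. Thus $\gamma_x$ is locally the transverse intersection of two spheres or planes.
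\end{proof}

\section{Classification of compact surfaces of knots}\label{classification-section}

\subsection{Critical values}

We keep the assumptions of Section~\ref{linear-section}. We have yet to control the knots over the critical values of $\ev$.

\begin{lemma}\label{dense}
The set $\ev^{-1}(M^\circ)$ is dense in $\Xb$.
\end{lemma}
\begin{proof}
The map $\ev$ is open near its regular points, and $M^\circ$ is dense. So it suffices to show that the critical set has empty interior. Suppose that $\delta_{\xb}=0$ on a non-empty open set. In graph coordinates there, $w(x,t)$ does not depend on $x$. Hence there is an open arc $\alpha\subset M$ such that the closed set $D_m$ has non-empty interior for every $m\in\alpha$.

Fix $m\in\alpha$, and let $x_1$ lie in the closure of the interior of $D_m$. The knot $\gamma_{x_1}$ passes through $m$ exactly once. Take graph coordinates at this point, with the chart centred at $m$. On a small ball $B\ni x_1$ we have $D_m\cap B=\{x\mid w(x,0)=0\}$. By Lemma~\ref{maximum}, $B\subseteq D_m$. The interior of $D_m$ is therefore closed, and $D_m=X$.

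Thus every knot of the family contains $\alpha$. For a fixed $m\in\alpha$, let $e(x)$ be the point of $F_x$ over $m$. This is a smooth section of $\pi$, given by $t=0$ in the coordinates above. Its velocity is tangent to $\alpha$, and so is constant. Proposition~\ref{rigidity} now contradicts the effectivity of $\X$.
\end{proof}

\begin{cor}\label{all circular}
Every knot $\gamma_x$ is circular.
\end{cor}
\begin{proof}
In a conformal Euclidean chart, a unit speed curve $c$ is circular if and only if $c'''+|c''|^2c'=0$. The left-hand side defines a continuous function on the part of $\Xb$ lying over the chart. It vanishes on a dense subset by Corollary~\ref{locally circles} and Lemma~\ref{dense}.
\end{proof}

\subsection{The classification}

We prove Theorem~\ref{main classification} for all simple effective families. In this form it also applies to a resolution of a singular base, a case raised in \cite[Remark~1]{DR}.

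\begin{thrm}\label{classification}
Let $\X$ be a compact, effective and simple holomorphic family of loops in $(M,[g])$, of dimension at least $2$. Then $\dim_\CC X=2$ and, up to a conformal diffeomorphism, one of the following holds:
\begin{itemize}
\item[(a)] $(M,[g])$ is the round $S^3$, and $\X$ is the pull-back of $\mathcal U$ along a holomorphic map $\phi\colon X\to U$ whose image is a hypersurface section $Q\cap V_d$;
\item[(b)] $(M,[g])$ is the round $\RP^3$, and $\X$ is the pull-back of the family of lines along a surjective holomorphic map $\phi\colon X\to Q_0$.
\end{itemize}
If $\X$ is a holomorphic family of knots, then $\phi$ is an embedding.
\end{thrm}
\begin{proof}
By Theorem~\ref{topology}, $X$ is a surface and $\widetilde M$ is compact. By Corollary~\ref{locally circles} and Kuiper's theorem, $(M,[g])=S^3/\Gamma$, where $\Gamma$ is a finite group of orientation-preserving M\"obius transformations acting freely. After a conjugation, $\Gamma\subset\SO(4)$.

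Since $\gamma_x$ is embedded, its preimage in $S^3$ is a closed oriented $1$-dimensional submanifold. By Corollary~\ref{all circular} it is a union of \emph{disjoint} round circles, and $\Gamma$ permutes them transitively. Over a ball $B\subset X$, the $\Gamma$-covering $\Xb\times_MS^3\to\Xb$ is the product of $B$ with a covering of the circle. So the pairs formed by a point $x$ and a component of the preimage of $\gamma_x$ make up a finite unramified cover of $X$. On this cover, the stabiliser of the component in $\Gamma$ is locally constant. Let $\widehat X$ be a connected component of the cover, and let $\Gamma_0\subseteq\Gamma$ be the corresponding stabiliser.

The surface $\widehat X$ carries an effective holomorphic family of oriented circles in $S^3$. It is the pull-back of $\mathcal U$ along a map $\phi\colon\widehat X\to U$. This map is smooth, because an oriented circle depends smoothly on an ordered triple of its points. We have $\delta=\delta^{\mathcal U}\circ d\phi$, where $\delta^{\mathcal U}$ is complex linear and injective. So $\phi$ is holomorphic and has rank $2$ somewhere. Its image $S\subset U$ is an irreducible projective surface. By Klein's theorem, every surface in a smooth $3$-dimensional quadric is cut out by a hypersurface \cite[Exercise~II.6.5]{Har}.

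\smallskip
\textbf{Case 1:} $\Gamma$ is trivial. Then $\widehat X=X$, and (a) holds.

\smallskip
\textbf{Case 2:} $\Gamma$ is not trivial. Let $A\in\Gamma$, $A\neq1$, and take any $m\in S^3$. By Lemma~\ref{two points}, some circle $C$ of $S$ passes through $m$ and $Am$. Then $C$ and $AC$ are components of the preimage of one knot, and both contain $Am$. So $AC=C$, that is, $A\in\Gamma_0$. Hence $A$ preserves every circle of $S$. It also preserves their orientations, which are pulled back from $M$.

Thus $S$ is fixed pointwise by $\operatorname{diag}(1,A)$, and lies in the projectivisation of one of its eigenspaces. Since $Q$ contains no plane, this eigenspace has dimension at least $4$. As $A$ has no fixed points on $S^3$, it does not have the eigenvalue $1$. The eigenspace is therefore $\{v_0=0\}$, and $A$ is a scalar matrix, so $A=-1$. We conclude that $\Gamma=\Gamma_0=\{\pm1\}$, $\widehat X=X$ and $S=Q_0$. This is (b).

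\smallskip
For a family of knots, $\phi$ is an injective immersion by Definition~\ref{df family}.
\end{proof}

The converse statement of Theorem~\ref{main classification} was checked in Section~\ref{circles subsec}. By the Lefschetz theorem and adjunction, the base $X=Q\cap V_d$ is simply connected and has $K_X=\OO_X(d-3)$. So a compact surface of knots is a quadric, a quartic del Pezzo surface, a sextic K3 surface, or a complete intersection of general type.

\subsection{Flow-like families}

\begin{cor}\label{flowlike}
A family of knots $X=Q\cap V_d\subset U$ is flow-like if and only if $d=1$. In that case it is M\"obius equivalent to $Q\cap\{v_0=i\tau v_1\}$ for a unique $\tau\ge0$. Every $\tau\geq 0$ occurs, and the family is real if and only if $\tau=0$.
\end{cor}
\begin{proof}
The velocity of $C_v$ at $m$ is $[\vec v-v_0m]$. So $\vel\colon D_m\to S_m$ is the linear projection from the point $[1:m]\notin X$. For $m\in M^\circ$, the curve $D_m$ is a transverse hyperplane section of $X$ and has degree $2d$. Its projection onto the conic $S_m$ then has degree $d$. Hence a flow-like family has $d=1$. Conversely, the circles through any point $m$ with a given velocity form a line through $[1:m]$, with that point removed. A hyperplane that misses $[1:m]$ meets this line exactly once.

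Write the hyperplane as $b(\cdot,h)=0$, where $h=h_1+ih_2$ with $h_1,h_2\in\R^{4,1}$. It misses $S^3$ if and only if $\langle h_1,h_2\rangle^\perp$ is positive definite, that is, if and only if $\langle h_1,h_2\rangle$ contains a negative vector. Multiplying $h$ by a scalar, we first make $b(h,h)$ real, so that $b(h_1,h_2)=0$, and then arrange that $b(h_1,h_1)=-1$. Now $h_2$ lies in the positive definite space $h_1^\perp$. A Lorentz transformation brings the hyperplane to the stated form, with $\tau^2=b(h_2,h_2)$. For every $\tau$ the section is smooth, since $b(h,h)=-1-\tau^2\ne0$. The number
\[
\frac{b(h,\bar h)}{|b(h,h)|}=\frac{\tau^2-1}{\tau^2+1}
\]
is a M\"obius invariant of the family, so $\tau$ is unique. Finally, reversing orientations acts on $U$ by complex conjugation, which preserves the hyperplane only for $\tau=0$.
\end{proof}

The family of lines in $\RP^3$ is flow-like, so Theorem~\ref{main flowlike} follows.

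For families that are not simple, we have determined the topology of $M$ but have not classified the conformal structures. The families of Proposition~\ref{berger} contain multiply covered circles, which are not singular knots. The following intermediate case therefore remains open.

\begin{q}
Suppose that $(M,[g])$ carries a compact effective holomorphic family of dimension $2$ all of whose members are singular knots. Must $[g]$ be conformally flat?
\end{q}

\end{document}
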